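\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dual}{{\scriptscriptstyle\vee}}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Pic}{\operatorname{Pic}\nolimits}
\newcommand{\At}{\operatorname{At}\nolimits}
\newcommand{\ob}{\operatorname{ob}\nolimits}
\newcommand{\tr}{\operatorname{tr}\nolimits}
\newcommand{\End}{{\mathcal E}nd\,}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\DDD}{{\mathcal D}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\FFF}{{\mathcal F}}
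\newcommand{\GGG}{{\mathcal G}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\alp}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\title{Quartic 3-fold: vector bundles, ribbons and Jacobi inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intermediate Jacobian $J^2(X)$ of a generic quartic 3-fold $X$ has dimension 30. It is proved that a component of the moduli space of stable rank 3 vector bundles on $X$ with $c_1=-1$, $c_2=14$ has a dominant and generically finite Abel--Jacobi map to $J^2(X)$. In rank 2, the Abel--Jacobi map of the Brambilla--Faenzi component with $c_1=-1$ is shown to be of maximal rank for every $c_2$: it is generically finite for $c_2\leq 17$ and dominant for $c_2\geq 18$. As an application, a very general stable rank 2 bundle with $c_1=-1$, $c_2\geq 3$ on a very general quartic surface extends to some smooth quartic 3-fold if and only if $c_2\leq 17$.
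\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the problem of parametrizing the intermediate Jacobian of a Fano threefold by a moduli space of vector bundles. The model case is the cubic threefold. There the rank 2 bundles with $c_1=0$, $c_2=2$ form a 5-dimensional family, whose Abel--Jacobi map is \'etale \cite{MT1} and birational \cite{IM1}. For the quartic double solid, a moduli component of rank 2 bundles was related to the theta divisor in \cite{MT2}.

For a generic quartic threefold $X$, Iliev and Markushevich \cite{IM2} studied the 7-dimensional family of rank 2 bundles with $c_1=-1$, $c_2=6$ which come from the Pfaffian representations of $X$, and proved that its Abel--Jacobi map is quasi-finite. The same was done in \cite{BBR} for the 5-dimensional family with $c_1=0$, $c_2=4$. As pointed out in \cite{IM2}, this falls short of the result for the cubic, because $\dim J^2(X)=30$. Both families consist of bundles without intermediate cohomology, and such rank 2 bundles exist only for small $c_2$. Larger moduli components were constructed by Brambilla and Faenzi \cite{BF}, \cite{F}, who modify a bundle along a line and deform the resulting sheaf.

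In the present paper, we determine the rank of the Abel--Jacobi map on all these components of rank 2 with $c_1=-1$, and on similar components of ranks 3 and 4. The component $M(r,\alp)$ of rank $r$ with $c_2=\alp$ has dimension $n=r(\alp-r-2)+3$. Our main result, Theorem \ref{main}, says that its image in $J^2(X)$ has dimension $\min(n,30)$. Thus in rank 2 the Abel--Jacobi map is generically finite for $\alp\leq 16$, parametrizes a divisor for $\alp=17$, and is dominant for $\alp\geq 18$. In rank 3 we obtain a 30-dimensional moduli component $M(3,14)$ which is generically \'etale over $J^2(X)$. This is a counterpart, for the quartic, of the theorem of \cite{MT1}. We do not compute the degrees of these maps, and we say nothing about other components or about the case $c_1=0$.

The proof takes place on the boundary of the moduli space, at a sheaf which is singular along several lines. Each line brings $r$ parameters. One of them moves the line, and the other $r-1$ smooth out the singularity. It is classical that the parameters of the first kind vary the Abel--Jacobi image; by themselves they give dominance only when there are 30 lines. We show that the smoothing parameters vary it too, as independently as possible. To this end, we identify the kernel of the codifferential with the space of ribbons on $X$ to which the sheaf extends. This turns the problem into one of interpolation of cubic forms on unions of lines, which can be solved by hand.

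The result has a consequence for the K3 hyperplane sections $S$ of $X$. Tyurin \cite{T} observed that unobstructed bundles on $X$ restrict to a Lagrangian subvariety of the moduli space of bundles on $S$; see also \cite{B}. We prove that, in ranks 2 and 3, these subvarieties sweep out the moduli space as $X\supset S$ varies precisely when $n\leq 30$. For Fano threefolds of genus 9, a covering family of this kind was found by Mattei \cite{M}.

Section 1 collects the facts we need on lines and ribbons. In Section 2, we construct the moduli components and study the extensions of their boundary sheaves to ribbons. Section 3 solves two interpolation problems. Section 4 computes the rank of the Abel--Jacobi map, and Section 5 treats quartic surfaces.

\section{Generalities on lines and ribbons}

We work over $\CC$. Let $V=\CC^5$, with basis $e_0,\ldots,e_4$ and coordinates $x_0,\ldots,x_4$, and let $P_d$ be the space of forms of degree $d$ on $V$. A linear subspace of $\PP^4=\PP(V)$ and the corresponding subspace of $V$ will be denoted by the same letter. Let $X=\{f=0\}$ be a smooth quartic, so that $\omega_X=\OOO_X(-1)$. We identify $c_1$, $c_2$ with integers by means of the classes of a hyperplane section and of a line. We write $f_v$ for the derivative of $f$ along $v\in V$, and $f_A=\{f_v\mid v\in A\}$ for $A\subset V$. The normal bundle sequence of $X$ identifies the cotangent space of $J^2(X)$ with
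$$
H^1(\Omega^2_X)=H^1(T_X(-1))=P_3/f_V=:R,\qquad \dim R=30 .
$$

For a line $L\subset X$, the bundle $\NNN_{L/X}(-1)$ is the kernel of the map $(V/L)\otimes\OOO_L\to\OOO_L(3)$, $v\mapsto f_v|_L$. We say that $L$ is {\em of the first type} if $\NNN_{L/X}\simeq\OOO_L\oplus\OOO_L(-1)$. This is equivalent to
\begin{equation}\label{first}
f_v|_L=0\ \Longleftrightarrow\ v\in L .
\end{equation}

We use the following known facts. The scheme $F(X)$ of lines on any smooth quartic has pure dimension 1. For generic $X$ it is a smooth irreducible curve and all the lines are of the first type \cite{BV}, \cite{C}, and its Jacobian maps onto $J^2(X)$ \cite{BM}. By the theorem of Hartshorne--Hirschowitz \cite{HH}, the restriction map $H^0(\OOO_{\PP^m}(d))\to\bigoplus H^0(\OOO_{L_i}(d))$ is of maximal rank for any number of generic lines $L_i\subset\PP^m$, where $m\geq 3$, $d\geq 0$.

Let $F^{(k)}$ be the scheme of tuples $(f,L_1,\ldots,L_k)$, where $f$ defines a smooth quartic containing the lines $L_i$. Let $\QQQ$ be the variety of tuples $(f,L_1,\ldots,L_{10})$ such that $P_4\to\bigoplus H^0(\OOO_{L_i}(4))$ is surjective and $f$ is any element of its kernel. It is a vector bundle over an open subset of $G(2,5)^{10}$, hence irreducible.

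\begin{lemma}\label{generic}
The following assertions hold:

(i) $F^{(k)}$ is irreducible. So an open condition which holds at one point of $F^{(k)}$ holds for $k$ generic lines on a generic quartic.

(ii) $\QQQ$ and $F^{(10)}$ have a dense open subset in common. In particular, ten generic lines on a generic quartic are generic in $\PP^4$.
\end{lemma}

\begin{proof}
(i) The scheme $F^{(1)}$ is open in a vector bundle over $G(2,5)$, so it is smooth. It is equidimensional over the space of smooth quartics, hence flat. Thus $F^{(k)}$ is flat over this space, with irreducible generic fiber.

(ii) We have to show that $\QQQ\to P_4$ is dominant. This map is smooth at a point where the quartic is nonsingular along all the $L_i$ and the $L_i$ are of the first type, because then $H^1(\NNN_{L_i/X})=0$. By irreducibility and symmetry, it suffices to find a point where this holds for $L_1$.

Take ten generic lines. For $j=2,3,4$, let $h_j$ be an equation of the hyperplane $L_1+L_j$. The $h_j$ form a basis of $(V/L_1)^\dual$. By \cite{HH}, the cubics through the eight lines other than $L_1,L_j$ form a 3-dimensional space $\Gamma_j$, which injects into $H^0(\OOO_{L_1}(3))$. Its members are irreducible, since a hyperplane and a quadric together contain at most six generic lines. So $\Gamma_j$ has no fixed component, and hence no base point on the generic line $L_1$. Therefore generic $g_j\in\Gamma_j$ restrict to three linearly independent forms without common zeros on $L_1$, and $f=\sum h_jg_j$ has the wanted property.
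\end{proof}

Let $\PP^5=\PP(V\oplus\CC e)$, and let $\eps$ be the new coordinate. For $g\in P_3$, define the {\em ribbon}
$$
X_g=\{\eps^2=f+\eps g=0\}\subset\PP^5 .
$$
It is a square-zero thickening of $X$ with ideal $\OOO_X(-1)$, and its class in $H^1(T_X(-1))=R$ is, up to sign, that of $g$. Replacing $e$ by $v+e$, $v\in V$, changes $g$ into $g+f_v$.

An {\em extension} of a coherent sheaf $\GGG$ on $X$ to $X_g$ is a coherent sheaf $\wt\GGG$ on $X_g$ with an identification $\wt\GGG|_X=\GGG$, such that $\eps:\GGG(-1)\to\wt\GGG$ is injective. We recall the standard properties of extensions; see \cite{I}, IV.3.

\smallskip
(a) An extension exists if and only if the class $\ob(g)\in\Ext^2(\GGG,\GGG(-1))$ vanishes, where $\ob(g)$ is the contraction of the Atiyah class $\At(\GGG)$ with $g\in H^1(T_X(-1))$. The isomorphism classes of extensions then form a torsor under $\Ext^1(\GGG,\GGG(-1))$.

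(b) A morphism $\GGG\to\GGG'$ lifts to given extensions if $\Ext^1(\GGG,\GGG'(-1))=0$. It has at most one lifting if $\Hom(\GGG,\GGG'(-1))=0$.

(c) A lifting of an injection is injective, and its cokernel extends the cokernel. A lifting of a surjection is surjective, and its kernel extends the kernel.

\begin{lemma}\label{codiff}
Let $(\GGG_t)_{t\in B}$ be a flat family of coherent sheaves on $X$ over a smooth variety $B$, and $\psi:B\to J^2(X)$ the Abel--Jacobi map of the cycles $c_2(\GGG_t)$. Then, up to sign, $d\psi_t$ is the composition of the Kodaira--Spencer map with the map $\Ext^1(\GGG_t,\GGG_t)\to R^\dual$ which is Serre dual to $\ob$.
\end{lemma}

\begin{proof}
This is the description of the infinitesimal Abel--Jacobi map by the Atiyah class, as in \cite{BuF}. As $c_1(\GGG_t)$ is constant in $\Pic X$, we may replace $c_2$ by $-\operatorname{ch}_2$. The differential is the K\"unneth component in $H^2(\Omega^1_X)\otimes\Omega^1_{B,t}$ of the class $\operatorname{ch}_2=\frac12\tr\At^2$ of the total sheaf. At $t$, the two components of the Atiyah class of this sheaf are $\At(\GGG_t)$ and the Kodaira--Spencer map. So a tangent vector with Kodaira--Spencer class $\xi$ is sent to $\pm\tr(\xi\circ\At(\GGG_t))$. The value of this class on $g$ is $\pm\tr(\xi\circ\ob(g))\in H^3(\omega_X)$.
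\end{proof}

In particular, if the Kodaira--Spencer map is bijective, then the kernel of $d\psi_t^\dual$ consists of those $g\in R$ for which $\GGG_t$ extends to $X_g$.

\section{Construction of the moduli components}

From now on, $X$ is generic unless otherwise stated. Fix $r\in\{2,3,4\}$ and choose a subspace $A\subset V$ of dimension $4-r$ as follows: a line $L_0\subset X$ if $r=2$, a point outside $X$ if $r=3$, and $A=0$ if $r=4$. Put $\III=\III_{L_0,X}$ if $r=2$, and $\III=\OOO_X$ otherwise. The linear forms vanishing on $A$ give an exact triple
\begin{equation}\label{E0}
0\lra\EEE_0\lra A^\perp\otimes\OOO_X\lra\III(1)\lra 0 .
\end{equation}
As $\III$ has projective dimension $\leq 1$, the sheaf $\EEE_0$ is locally free of rank $r$.

Choose lines $L_1,\ldots,L_k\subset X$, disjoint from each other and from $A$. If $r=2$, any $k\geq 0$ is allowed. If $r\geq 3$, we require that $k\geq 2$ and
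\begin{equation}\label{skew}
(A+L_i)\cap(A+L_j)=A\qquad\mbox{for }i\neq j .
\end{equation}
By Lemma \ref{generic}, generic data satisfy these conditions. We have $\EEE_0|_{L_i}\simeq\OOO_{L_i}(-1)\oplus\OOO_{L_i}^{r-1}$, so there is a surjection $\EEE_0\to\OOO_{L_i}(-1)$, unique up to a scalar. Define $\EEE$ by
\begin{equation}\label{E}
0\lra\EEE\lra\EEE_0\lra\TTT\lra 0,\qquad \TTT=\bigoplus_{i=1}^k\OOO_{L_i}(-1).
\end{equation}
Then $c_1(\EEE)=-1$, and $\alp=c_2(\EEE)$ is equal to $k+3$ if $r=2$ and to $k+4$ if $r\geq 3$. For $r=2$ this is the construction of \cite{BF}, performed along all the lines at once.

\begin{lemma}\label{stable}
$\EEE$ is slope stable.
\end{lemma}

\begin{proof}
It suffices to treat $\EEE_0=\EEE^{\dual\dual}$. Let $\FFF\subset\EEE_0$ be saturated of rank $s$, $0<s<r$. It is also saturated in $A^\perp\otimes\OOO_X$. If $c_1(\FFF)\geq 0$, then its Pl\"ucker coordinates are constant, so $\FFF$ is a trivial subbundle. This contradicts $h^0(\EEE_0)=0$. Hence the slope of $\FFF$ is at most $-1/s<-1/r$.
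\end{proof}

Let $K\subset P_3$ be the space of cubics $g$ such that
\begin{equation}\label{K}
g|_{L_i}\in f_A|_{L_i}\quad(1\leq i\leq k),\qquad\mbox{and}\quad g|_{L_0}=0\ \mbox{ if }r=2 .
\end{equation}

\begin{proposition}\label{ribbon}
The following assertions hold:

(i) If $\EEE$ extends to $X_g$, then $g\in K+f_V$.

(ii) $\Ext^2(\EEE,\EEE)=0$.
\end{proposition}

\begin{proof}
(i) Let $\wt\EEE$ be an extension. Put $\GGG=(A^\perp\otimes\OOO_X)/\EEE$, so that $\TTT\subset\GGG$ and $\GGG/\TTT=\III(1)$. By Serre duality and (\ref{E0}), (\ref{E}),
$$
\Ext^1(\EEE,\OOO_X(-1))=H^2(\EEE)^\dual=0,\qquad
\Ext^1(\GGG,\OOO_X)=H^2(\GGG(-1))^\dual=0 .
$$
By (b) and (c), the inclusion of $\EEE$ lifts to an inclusion $\wt\EEE\subset A^\perp\otimes\OOO_{X_g}$, whose cokernel $\wt\GGG$ extends $\GGG$, and the map $\GGG\to\OOO_X(1)$ lifts to $\wt\GGG\to\OOO_{X_g}(1)$. The composition
$$
\pi:A^\perp\otimes\OOO_{X_g}\lra\OOO_{X_g}(1)
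$$
sends $\ell\in A^\perp$ to $\ell-\eps\ell(v)$ for some $v\in V$. Replace $e$ by $v+e$, and hence $g$ by $g+f_v$. Then $\pi(\ell)=\ell$, and we are going to show that the new $g$ lies in $K$.

Let $r=2$. Near $L_0$, the map $\GGG\to\OOO_X(1)$ is injective with cokernel $\OOO_{L_0}(1)$. By (c), the structure sheaf of the subscheme $\{A^\perp=0\}\subset X_g$ is an extension of $\OOO_{L_0}$. This subscheme is defined in the plane $L_0+\CC e$ by $\eps^2=\eps g=0$. Hence $g|_{L_0}=0$.

Let now $r$ be arbitrary. Outside $A$, the sheaf $\wt\EEE_0=\ker\pi$ is an extension of $\EEE_0$ which contains $\wt\EEE$. The quotient is a direct sum of extensions $\wt\TTT_i$ of the sheaves $\OOO_{L_i}(-1)$. By Nakayama's lemma, $\wt\TTT_i$ is a line bundle on a subscheme $\wt L_i\subset X_g$, and the ideal of $L_i$ in $\wt L_i$ is $\OOO_{L_i}(-1)$, generated by $\eps$. Thus $h^0(\OOO_{\wt L_i}(1))=3$, and $\wt L_i$ is the double line $\eps^2=0$ in a plane
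$$
\Pi_i=L_i+\CC(w_i+e),\qquad w_i\in V .
$$
The inclusion $\wt L_i\subset X_g$ means that
\begin{equation}\label{double}
(g+f_{w_i})|_{L_i}=0 .
\end{equation}
Moreover, $\wt\TTT_i\simeq\OOO_{\wt L_i}(-1)$, because $H^1(\OOO_{L_i}(-1))=0$.

Suppose that $w_i\notin A+L_i$. Then $\Pi_i$ does not meet $A+\CC e$, so $A^\perp$ maps onto the space of linear forms on $\Pi_i$, and
$$
\wt\EEE_0|_{\wt L_i}\simeq\big(\Omega^1_{\Pi_i}(1)\oplus\OOO_{\Pi_i}^{r-2}\big)|_{\wt L_i}.
$$
This bundle has no non-zero map to $\OOO_{\wt L_i}(-1)$, since $H^0(T_{\PP^2}(-2))$, $H^1(T_{\PP^2}(-4))$ and $H^0(\OOO_{\wt L_i}(-1))$ vanish. This is a contradiction. Hence $w_i\in A+L_i$, and (\ref{double}) gives $g|_{L_i}\in f_A|_{L_i}$.

(ii) By Serre duality and (a), it suffices to show that the extension of $\EEE$ to the split ribbon $X_0$ is unique. Apply the above argument with $g=0$. It gives $f_v\in K$. By (\ref{first}), we get $v\in A+L_i$ for all $i$, and $v\in L_0$ if $r=2$. In view of (\ref{skew}), $v\in A$ in all cases, so we may take $v=0$. Then (\ref{double}) and (\ref{first}) give $w_i\in L_i$. Thus $\pi$ and the $\wt L_i$ do not depend on $\wt\EEE$. Neither do the surjections $\wt\EEE_0\to\OOO_{\wt L_i}(-1)$, because $\Hom(\EEE_0,\TTT(-1))=0$. Outside the lines $L_1,\ldots,L_k$ we have $\wt\EEE=\ker\pi$, by (c). So $\wt\EEE$ is uniquely determined as a subsheaf of $A^\perp\otimes\OOO_{X_0}$ extending $\EEE\subset A^\perp\otimes\OOO_X$.
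\end{proof}

\begin{proposition}\label{component}
Assume that $k\geq 3$ if $r\geq 3$. Then the sheaves $\EEE$ are smooth points of one irreducible component $M(r,\alp)$ of the moduli space of stable sheaves on $X$. Its dimension is
$$
n=r(\alp-r-2)+3,
$$
and its generic point is a vector bundle.
\end{proposition}

\begin{proof}
{\em Smoothness and dimension.} By stability, $\EEE$ is simple and $\Ext^3(\EEE,\EEE)=\Hom(\EEE,\EEE(-1))^\dual=0$. By Proposition \ref{ribbon}, the moduli space is smooth at $\EEE$ of dimension $1-\chi(\EEE,\EEE)$. Riemann--Roch gives $\chi(\EEE,\EEE)=r^2-r\alp+2(r-1)$, whence the value of $n$. The data $(A,L_1,\ldots,L_k)$ form an irreducible variety, so all the $\EEE$ lie on the same component.

{\em Local freeness.} We have $\Ext^j(\EEE_0,\TTT)=0$ for $j\geq 1$. Since the lines are of the first type, $\Ext^j(\TTT,\TTT)=0$ for $j\geq 2$. Hence $\Ext^j(\EEE,\TTT)=0$ for $j\geq 1$. It follows that $\Ext^1(\EEE,\EEE)$ maps onto $\Ext^1(\EEE,\EEE_0)$ and that $\Ext^2(\EEE,\EEE_0)=0$. As $\Ext^2(\OOO_{L_i}(-1),\EEE_0)=H^0(\EEE_0|_{L_i})$, we obtain an exact sequence
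$$
\Ext^1(\EEE,\EEE)\lra\bigoplus_{i=1}^kH^0(\EEE_0|_{L_i})\lra\Ext^2(\EEE_0,\EEE_0)\lra 0 .
$$
The same sequence for $k-1$ lines shows that the second arrow remains surjective when any one summand is omitted. Hence, for generic $\xi\in\Ext^1(\EEE,\EEE)$, all the components $s_i\in H^0(\EEE_0|_{L_i})=H^0(\OOO_{L_i}^{r-1})$ of its image are non-zero. They then vanish nowhere.

Take a deformation $\EEE_t$ over a disc with tangent vector $\xi$. Near a point of $L_i=\{y=z=0\}$, the sheaf $\EEE\simeq\III_{L_i}\oplus\OOO^{r-1}$ is the cokernel of $(y,z,0):\OOO\to\OOO^2\oplus\OOO^{r-1}$. So $\EEE_t$ is the cokernel of a map $(y+ty',z+tz',ts)$, and the restriction of $s$ to $L_i\times\{0\}$ is $\pm s_i$. For small $t\neq 0$ this map vanishes nowhere, and $\EEE_t$ is locally free.
\end{proof}

For a line $l\subset X$ we have $\chi(\EEE\otimes^{\mathbf L}\OOO_l(-1))=-1$. So $M(r,\alp)$ carries a universal sheaf (\cite{HL}, 4.6.5), and $c_2$ defines the Abel--Jacobi map $\psi$ on its smooth locus. Lemma \ref{codiff} and Proposition \ref{ribbon} yield:

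\begin{corollary}\label{kernel}
At the point $\EEE$, the kernel of $d\psi^\dual$ is contained in the image of $K$ in $R$.
\end{corollary}

\begin{remark}
According to \cite{BF}, the component $M(2,3)$ is the curve $F(X)$, and $M(2,6)$ contains Pfaffian bundles. In particular, the emptiness statement in Proposition 1.3 (ii) of the preprint \cite{IM2} should be read for $\alp\leq 2$ only.
\end{remark}

\section{Cubics on unions of lines}

The first interpolation problem corresponds to $r=2$. It involves 15 lines, and 15 generic lines of $\PP^4$ lie on no quartic. We solve it on the Fermat quartic.

\begin{proposition}\label{fermat}
For generic lines $L_0,\ldots,L_{14}$ on a generic quartic, the map
$$
\Psi:H^0(\III_{L_0,\PP^4}(3))\oplus L_0^{\oplus 14}\lra\bigoplus_{i=1}^{14}H^0(\OOO_{L_i}(3)),
$$
defined by $(g,a_1,\ldots,a_{14})\mapsto\big((g-f_{a_i})|_{L_i}\big)_i$, is surjective.
\end{proposition}

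\begin{proof}
The two spaces have dimensions 59 and 56. By Lemma \ref{generic} (i), it suffices to find 15 lines on the quartic $f=\sum x_m^4$ for which $\dim\ker\Psi\leq 3$. They need not be disjoint.

{\em The lines.} Let $C_{ij}$ be the plane quartic $\{x_i=x_j=f=0\}$. If $\zeta^4=-1$, then the line $L$ joining $p=e_i+\zeta e_j$ to any point $q\in C_{ij}$ lies on the Fermat quartic, and
\begin{equation}\label{pure}
f_v(sp+tq)=4s^3\sum v_mp_m^3+4t^3\sum v_mq_m^3 .
\end{equation}
Fix three distinct roots $\zeta_1,\zeta_2,\zeta_3$ of $\zeta^4=-1$. We take the following lines, all the points on the curves $C_{ij}$ being generic.

(1) Nine lines joining $e_0+\zeta_1e_1$ and $e_0+\zeta_2e_1$ to the points of a triple $Z\subset C_{01}$, and $e_0+\zeta_3e_1$ to the points of another triple $Z'\subset C_{01}$.

(2) Five lines, one for each of the points
$$
p=e_2+\zeta_1e_3,\quad e_2+\zeta_2e_3,\quad e_2+\zeta_1e_4,\quad e_2+\zeta_2e_4,\quad e_2+\zeta_3e_4 .
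$$

(3) The line $L_0$ joining $p'=e_0+\zeta_1e_2$ to a point $q'\in C_{02}$.

For each line $L$ in (1) or (2), the map $L_0\to H^0(\OOO_L(3))$, $a\mapsto f_a|_L$, is injective. Indeed, by (\ref{pure}) this means that
$$
\Big(\sum p'_mp_m^3\Big)\Big(\sum q'_mq_m^3\Big)-\Big(\sum p'_mq_m^3\Big)\Big(\sum q'_mp_m^3\Big)\neq 0 .
$$
The left side is a linear form in $q'$. The coefficient of $q'_3$ is $q_3^3\neq 0$ in case (1), and the coefficient of $q'_1$ is $\zeta_1q_1^3\neq 0$ in case (2).

Hence an element of $\ker\Psi$ is determined by its component $g$. By (\ref{pure}), the coefficients of $s^2t$ and $st^2$ in $g(sp+tq)$ vanish for each of the 15 lines. We claim that these 30 conditions force $g$ to be a combination of the cubes $x_m^3$. The combinations of cubes vanishing on $L_0$ form a 3-dimensional space, so the claim implies the proposition. The cubes satisfy the 30 conditions. So we assume that no cube occurs in $g$, and prove that $g=0$.

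{\em The lines} (1). Put $y=(x_2,x_3,x_4)$ and write
$$
g=b(x_0,x_1)+g'(x_0,x_1;y)+x_0Q_0(y)+x_1Q_1(y)+c(y),
$$
where $g'$ is quadratic in $x_0,x_1$ and linear in $y$. The conditions are
$$
g'(1,\zeta_m;q)=0,\qquad (Q_0+\zeta_mQ_1)(q)=0 .
$$
The triples $Z,Z'$ are not collinear, so $g'(1,\zeta_m;y)=0$ for $m=1,2,3$, and $g'=0$. Both $Q_0$ and $Q_1$ vanish on $Z$. No conic contains $Z\cup Z'$, so $Q_0+\zeta_3Q_1=0$. Thus
$$
g=b(x_0,x_1)+(x_1-\zeta_3x_0)Q(y)+c(y),\qquad Q|_Z=0 .
$$

{\em The lines} (2). Let $p=e_2+\zeta e_j$, let $\{j,h\}=\{3,4\}$, and put $\lambda=(q_1-\zeta_3q_0)/q_h$. The two conditions are
\begin{equation}\label{ten}
\lambda Q(p)+\partial_hc(p)=0,\qquad \lambda\,\partial_hQ(p)+\tfrac12\partial_h^2c(p)=0 .
\end{equation}
The five values of $\lambda$ are generic. Forget for a moment the condition $Q|_Z=0$. Then (\ref{ten}) is a system of 10 equations on the $6+7$ coefficients of $Q$ and $c$. We assert that it has rank 10, and that it has no non-zero solution with $Q=0$. Both properties are open in the $\lambda$'s, so it suffices to check them for the values $0,0,0,1,1$.

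Write $c=\sum_{i\neq j}u_{ij}x_i^2x_j+wx_2x_3x_4$. Then
$$
\partial_hc(p)=u_{2h}+\zeta w+\zeta^2u_{jh},\qquad \tfrac12\partial_h^2c(p)=u_{h2}+\zeta u_{hj}.
$$
The first three points give six independent equations, which express $c$ through $\gamma=u_{34}$:
\begin{gather*}
u_{42}=u_{43}=0,\qquad u_{24}=\zeta_1\zeta_2\gamma,\qquad w=-(\zeta_1+\zeta_2)\gamma,\\
u_{23}=-\zeta_1w,\qquad u_{32}=-\zeta_1\gamma .
\end{gather*}
The remaining four equations prescribe $Q$ and $\partial_3Q$ at two distinct points of the line $x_3=0$. These are independent conditions on $Q$, so the rank is 10. If $Q=0$, the fourth point gives $u_{32}+\zeta_2u_{34}=(\zeta_2-\zeta_1)\gamma=0$, so $c=0$. This proves the assertion.

It follows that the solutions of (\ref{ten}) project isomorphically onto a 3-dimensional space of conics $Q$, which does not depend on $Z$. No non-zero member of this space vanishes on a generic triple $Z\subset C_{01}$. Hence $Q=c=0$.

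{\em The line} (3). Now $g=b_0x_0^2x_1+b_1x_0x_1^2$. Its restriction to $L_0$ is $b_0q'_1s^2t+b_1(q'_1)^2st^2$, so $g=0$.
\end{proof}

The second problem corresponds to $r=3$.

\begin{proposition}\label{horace}
For generic lines $L_1,\ldots,L_{10}$ on a generic quartic and for generic $a\in V$, the restriction map
$$
P_3\lra\bigoplus_{i=1}^5H^0(\OOO_{L_i}(3))\oplus\bigoplus_{i=6}^{10}H^0(\OOO_{L_i}(3))/\CC f_a
$$
is bijective.
\end{proposition}

\begin{proof}
On the open set where $f_a|_{L_i}\neq 0$ for $i\geq 6$, both spaces have dimension 35. By Lemma \ref{generic} (ii), it suffices to find a point of $\QQQ\times V$ in this open set at which the map is injective.

Let $H_0=\{x_0=0\}$ and $a=e_0$. Take generic lines $L_6,\ldots,L_{10}$ in $H_0$, and a cubic $c(x_1,\ldots,x_4)$ which vanishes on none of them. By \cite{HH}, the cubics on $H_0$ whose restriction to each of these lines is proportional to $c$ form a 5-dimensional space $\Gamma$, and the quartics on $H_0$ containing these lines form a 10-dimensional space $\Delta$.

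Now take generic lines $L_1,\ldots,L_5$ in $\PP^4$. The five points $p_i=L_i\cap H_0$ are generic, so they impose independent conditions on $\Gamma$ and on $\Delta$. The lines $L_1,\ldots,L_5$ impose independent conditions on cubics. The residual exact sequence with respect to $H_0$ then shows that the ten lines impose independent conditions on quartics.

Let $Z_i=L_i\cap\{x_0^2=0\}$, $i\leq 5$. The projections of the $Z_i$ from $a$ are five generic subschemes of length 2 in $H_0$. They impose 10 independent conditions on $\Delta$, because in characteristic 0 a generic subscheme of length 2 imposes two conditions on any space of forms of dimension $\geq 2$. So there is $F(x_1,\ldots,x_4)\in\Delta$ such that $F+x_0c$ vanishes on all the $Z_i$. By \cite{HH}, $P_2\simeq\bigoplus_{i\leq 5}H^0(\OOO_{L_i}(2))$. Hence there is a quadric $q$ such that
$$
f=F+x_0c+x_0^2q
$$
vanishes on all the ten lines. We have $f_a|_{H_0}=c$.

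Let $g$ be in the kernel of our map. Then $g|_{H_0}$ belongs to $\Gamma$ and vanishes at $p_1,\ldots,p_5$, so it is zero. Hence $g/x_0$ is a quadric containing $L_1,\ldots,L_5$, and $g=0$.
\end{proof}

\section{Abel--Jacobi map}

Let $W\subset J^2(X)$ be the closure of the image of $\psi$. Its dimension is at most $\min(n,30)$, and at least the rank of $d\psi$ at any smooth point. We take the lines $L_i$ generic.

\begin{lemma}\label{rank24}
If $r=2$, or if $r=4$ and $k\geq 3$, then $d\psi$ has rank $\min(n,30)$ at $\EEE$.
\end{lemma}

\begin{proof}
We use Corollary \ref{kernel}. If $r=4$, then $n=4k-5$ and $K$ is the space of cubics containing the lines. By Lemma \ref{generic} (ii) and \cite{HH}, $\dim K=35-4k=30-n$ for $k\leq 8$, and $K=0$ for $k\geq 9$.

Let $r=2$, so that $n=2k+1$. For $k\leq 14$, Proposition \ref{fermat} gives $\dim K\leq 31-2k$. As $K$ contains the 2-dimensional space $f_{L_0}$, its image in $R$ has dimension at most $29-2k=30-n$.

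For $k=14$ this image has dimension at most 1. To treat $k\geq 15$, it is therefore enough to show that for any $g\notin f_V$, a generic line $L\subset X$ satisfies $g|_L\notin f_V|_L$. If $g|_L=-f_w|_L$, then $X_g$ contains the double line $\eps^2=0$ of the plane $L+\CC(w+e)$, so $\OOO_L$ extends to $X_g$. By Lemma \ref{codiff}, the pullback to $F(X)$ of the 1-form $g$ on $J^2(X)$ then vanishes at $L$. This pullback is not identically zero, since $F(X)$ generates $J^2(X)$.
\end{proof}

For $r=3$, the differential at $\EEE$ is never injective, because $\psi$ is constant when the point $A$ moves. We recover these four parameters from the tangent cone of $W$.

\begin{lemma}\label{rank3}
If $r=3$ and $k\geq 5$, then $\dim W=\min(n,30)$.
\end{lemma}

\begin{proof}
Here $n=3k$. Fix the lines, let $Y\subset\PP^4$ be the open set of admissible points $A=\CC a$, and write $\EEE_a$, $K_a$ for $\EEE$, $K$. As $Y$ is rational, $w=\psi(\EEE_a)$ does not depend on $a$. Every vector in the image of $d\psi$ at $\EEE_a$ is the velocity of an arc in $W$ through $w$. So it belongs to the tangent cone $C_wW\subset R^\dual$, whose dimension is $\dim W$.

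For $\tau=(\tau_i)\in\bigoplus H^0(\OOO_{L_i}(3))^\dual$, define $\sigma(\tau)\in P_3^\dual$ and $\mu_i\in V^\dual$ by
$$
\sigma(\tau)(g)=\sum\tau_i(g|_{L_i}),\qquad \mu_i(v)=\tau_i(f_v|_{L_i}),
$$
and put
$$
I=\Big\{(a,\tau)\ \Big|\ a\in Y,\quad \mu_i(a)=0\ \mbox{ for all }i,\quad \sum\mu_i=0\Big\}.
$$
If $(a,\tau)\in I$, then $\sigma(\tau)$ vanishes on $K_a$ and on $f_V$. By Corollary \ref{kernel}, it lies in the image of $d\psi$ at $\EEE_a$. Thus $\sigma(I)\subset C_wW$. It suffices to prove that $\dim\sigma(I)=3k$ for $5\leq k\leq 10$. Indeed, for larger $k$ we can set $\tau_i=0$ for $i>10$.

By (\ref{first}), the map $\tau_i\mapsto\mu_i$ is onto $L_i^\perp$ and has a 1-dimensional kernel. By (\ref{skew}), the 2-dimensional spaces $(A+L_i)^\perp$ span $A^\perp$. Hence $I$ is a vector bundle of rank $3k-4$ over $Y$, and $\dim I=3k$.

For generic $a$, there are $\mu_i\in(A+L_i)^\perp$, $i\leq 5$, which have sum zero and span $A^\perp$. To see this, note that $L_1,\ldots,L_5$ project to generic lines in $\PP(V/A)$. The collections of five pairwise skew lines in this $\PP^3$ and five linear forms with sum zero, vanishing on the respective lines, form an irreducible variety. The spanning condition is open on it. It is non-empty, because one can choose the forms first and the lines afterwards.

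Take a point $(a,\tau)\in I$ with these $\mu_1,\ldots,\mu_5$ and with $\tau_i=0$ for $i>5$. A tangent vector $(\dot a,\dot\tau)$ to $I$ at this point satisfies
$$
\dot\tau_i(f_a|_{L_i})+\mu_i(\dot a)=0\qquad\mbox{for all }i .
$$
In particular, $\dot\tau_i(f_a|_{L_i})=0$ for $i>5$. Suppose that $\sigma(\dot\tau)=0$. By the dual of Proposition \ref{horace}, $\dot\tau=0$. Then $\mu_i(\dot a)=0$ for $i\leq 5$, so $\dot a\in A$, and the tangent vector is zero. Thus $\sigma|_I$ is an immersion at $(a,\tau)$.
\end{proof}

Putting together Proposition \ref{component} and the last two lemmas, we obtain our main result.

\begin{theorem}\label{main}
Let $X$ be a generic quartic $3$-fold. Let $r=2$, $\alp\geq 3$, or $r=3$, $\alp\geq 9$, or $r=4$, $\alp\geq 7$. Then $M(r,\alp)$ is a generically smooth moduli component of dimension $n=r(\alp-r-2)+3$, whose generic point is a stable vector bundle of rank $r$ with $c_1=-1$, $c_2=\alp$. Its Abel--Jacobi image in $J^2(X)$ has dimension $\min(n,30)$. In particular:

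(i) The Abel--Jacobi map of $M(2,\alp)$ is generically finite onto its image for $\alp\leq 17$, and dominant for $\alp\geq 18$.

(ii) The Abel--Jacobi map of $M(3,14)$ is dominant and generically finite.
\end{theorem}

The Abel--Jacobi map identifies the group of 1-cycles of degree zero on $X$, modulo rational equivalence, with $J^2(X)$ \cite{BM}, \cite{BS}. For $n\geq 30$, a desingularization of the projective variety $M(r,\alp)$ maps onto $J^2(X)$. This gives the following form of Jacobi inversion.

\begin{corollary}
On a generic quartic $3$-fold, every $1$-cycle of degree at least $18$ is rationally equivalent to the second Chern class of a stable torsion free sheaf of rank $2$ with $c_1=-1$. The same holds in rank $3$ from degree $14$ on, and in rank $4$ from degree $13$ on.
\end{corollary}

\section{Vector bundles on quartic surfaces}

Let $S\subset\{x_0=0\}$ be a very general quartic surface. Then $\Pic S$ is generated by $\OOO_S(1)$, and $S$ is the hyperplane section of a quartic $X=\{f=0\}$ to which Theorem \ref{main} applies. The quartics with hyperplane section $S$ are
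$$
X^g=\{f+x_0g=0\},\qquad g\in P_3 .
$$
The moduli space $M_S(r,\alp)$ of stable sheaves of rank $r$ on $S$ with $c_1=-1$, $c_2=\alp$ is smooth and irreducible of dimension $2n$; see \cite{OG}.

\begin{theorem}\label{K3}
Let $r=2$, $\alp\geq 3$, or $r=3$, $\alp\geq 9$.

(i) If $n\leq 30$, that is, if $\alp\leq 17$ for $r=2$ and $\alp\leq 14$ for $r=3$, then a generic bundle in $M_S(r,\alp)$ is the restriction of a stable vector bundle on a smooth quartic $3$-fold containing $S$.

(ii) If $n>30$, then a very general bundle in $M_S(r,\alp)$ is not the restriction of a vector bundle on any smooth quartic $3$-fold containing $S$.
\end{theorem}

\begin{proof}
We first compute the differential of the restriction map at a pair $(X,\FFF)$, where $X\supset S$ is any smooth quartic and $\FFF$ is a vector bundle with $\FFF|_S\in M_S(r,\alp)$. Let
$$
0\lra\End\FFF\lra\DDD\lra T_X\lra 0
$$
be the Atiyah sequence, and let $\DDD'\subset\DDD$ be the inverse image of $T_X(-S)$. A first order deformation of $(X,\FFF)$ which keeps $S$ fixed has a class $\eta\in H^1(\DDD')$. The induced deformation of $\FFF|_S$ is the image $\rho(\eta)$ of $\eta$ under the restriction map $\DDD'\to\End\FFF|_S$. Denote by $\kappa(\eta)$ the image of $\eta$ in $H^1(T_X(-S))\simeq R$. If the quartic moves as $f+tx_0g$, then $\kappa(\eta)$ is, up to sign, the class of $g$.

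The exact triple
$$
0\lra(\End\FFF)(-S)\lra\End\FFF\oplus\DDD(-S)\lra\DDD'\lra 0
$$
maps to the restriction sequence of $\End\FFF$ by the first projection, and to the twisted Atiyah sequence by the second one. Comparing the connecting homomorphisms, we find
\begin{equation}\label{compare}
\delta\circ\rho=\pm\ob\circ\,\kappa,
\end{equation}
where $\delta:H^1(\End\FFF|_S)\to H^2((\End\FFF)(-1))$ is the connecting map of the restriction sequence. The kernel of $\delta$ is the image of $H^1(\End\FFF)$. As observed by Tyurin \cite{T}, $\delta$ is Serre dual to the restriction map $H^1(\End\FFF)\to H^1(\End\FFF|_S)$. So both maps have rank $n$.

(i) Take $X$ as in Theorem \ref{main}, and $\EEE$ as in Section 2, with $A$ and the lines not contained in $\{x_0=0\}$. Then $\EEE|_S$ has finite colength in the kernel of $A^\perp\otimes\OOO_S\to\OOO_S(1)$, and this kernel has no sections. The proof of Lemma \ref{stable} shows that $\EEE|_S$ is stable. Hence a generic $\FFF\in M(r,\alp)$ is a vector bundle with stable restriction and with $H^2(\End\FFF)=0$. The relative moduli space for the family $X^g$ is smooth over $P_3$ at $(X,\FFF)$, so $\kappa$ maps its tangent space onto $R$. By Theorem \ref{main}, $d\psi$ is injective at $\FFF$, and by Lemma \ref{codiff}, $\ob$ is surjective. The image of this tangent space under $\rho$ thus contains $\ker\delta$ and, by (\ref{compare}), maps onto the target of $\delta$. So it is the whole of $H^1(\End\FFF|_S)$, and the restriction map is dominant.

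(ii) The pairs $(X^g,\FFF)$ with $X^g$ smooth and $\FFF|_S\in M_S(r,\alp)$ belong to countably many families with smooth bases. By (\ref{compare}), the restriction map has rank at most $\dim\ker\delta+\dim R=n+30$ on each of them. As $n+30<2n$, none of these families dominates $M_S(r,\alp)$.
\end{proof}

\begin{thebibliography}{BBR}

\bibitem[BV]{BV} W. Barth, A. Van de Ven, {\em Fano varieties of lines on hypersurfaces}, Arch. Math. {\bf 31} (1978), 96--104.

\bibitem[B]{B} A. Beauville, {\em Vector bundles on Fano threefolds and K3 surfaces}, arXiv:1906.03594.

\bibitem[BBR]{BBR} I. Biswas, J. Biswas, G. V. Ravindra, {\em On some moduli spaces of stable vector bundles on cubic and quartic threefolds}, arXiv:0804.2977.

\bibitem[BM]{BM} S. Bloch, J. P. Murre, {\em On the Chow group of certain types of Fano threefolds}, Compositio Math. {\bf 39} (1979), 47--105.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, {\em Remarks on correspondences and algebraic cycles}, Amer. J. Math. {\bf 105} (1983), 1235--1253.

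\bibitem[BF]{BF} M. C. Brambilla, D. Faenzi, {\em Moduli spaces of rank 2 ACM bundles on prime Fano threefolds}, arXiv:0806.2265.

\bibitem[BuF]{BuF} R.-O. Buchweitz, H. Flenner, {\em A semiregularity map for modules and applications to deformations}, Compositio Math. {\bf 137} (2003), 135--210.

\bibitem[C]{C} A. Collino, {\em Lines on quartic threefolds}, J. London Math. Soc. (2) {\bf 19} (1979), 257--267.

\bibitem[F]{F} D. Faenzi, {\em Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. {\bf 144} (2014), 199--239.

\bibitem[HH]{HH} R. Hartshorne, A. Hirschowitz, {\em Droites en position g\'en\'erale dans l'espace projectif}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. {\bf 961}, Springer, 1982, 169--188.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

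\bibitem[IM1]{IM1} A. Iliev, D. Markushevich, {\em The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14}, arXiv:math/9910058.

\bibitem[IM2]{IM2} A. Iliev, D. Markushevich, {\em Quartic 3-fold: Pfaffians, instantons and half-canonical curves}, arXiv:math/9910133.

\bibitem[I]{I} L. Illusie, {\em Complexe cotangent et d\'eformations I}, Lecture Notes in Math. {\bf 239}, Springer, 1971.

\bibitem[MT1]{MT1} D. Markushevich, A. S. Tikhomirov, {\em The Abel--Jacobi map of a moduli component of vector bundles on the cubic threefold}, arXiv:math/9809140.

\bibitem[MT2]{MT2} D. Markushevich, A. S. Tikhomirov, {\em A parametrization of the theta divisor of the quartic double solid}, arXiv:math/0212148.

\bibitem[M]{M} D. Mattei, {\em Moduli spaces of sheaves on Fano threefolds and K3 surfaces of genus 9}, arXiv:2012.05848.

\bibitem[OG]{OG} K. G. O'Grady, {\em The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. {\bf 6} (1997), 599--644.

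\bibitem[T]{T} A. N. Tyurin, {\em The moduli spaces of vector bundles on threefolds, surfaces and curves I}, preprint, Erlangen, 1990.

\end{thebibliography}

\end{document}
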